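\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\La}{La}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\midn}{\binom{n}{\lfloor n/2\rfloor}}
\newcommand{\midm}{\binom{m}{\lfloor m/2\rfloor}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Large intervals in the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griggs, Li and Lu (2012) showed that a family of subsets of $[n]$ that is
larger than the $m$ middle levels has two members with more than
$2^m-\binom{m}{\lfloor m/2\rfloor}$ members between them, endpoints included.
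We prove that this is sharp up to an additive term $\exp(O(\log^2 m))$, even for
families that exceed the $m$ middle levels by a constant factor.
It follows that the middle levels are not asymptotically optimal for the
generalized diamond $\D_k$ in nearly all of the cases that they left open. The
conjecture of Bukh and of Griggs and Lu is thereby decided for all but
$\exp(O((\log\log K)^2))$ of the diamonds $\D_k$ with $k\le K$.
The construction modifies a union of levels near randomly placed Hamming spheres
and uses no algebra.
\end{abstract}

\section{Introduction}
Once the threshold in an extremal problem has been located, two questions arise
about what lies just above it. One asks how many copies of the forbidden object
must appear, and the other asks which larger objects must appear. For Tur\'an's
theorem, the first question leads to supersaturation. The second is answered by
the theorem of Erd\H{o}s and Stone~\cite{ErSt46}: exceeding the Tur\'an density
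of $K_{r+1}$ by a fixed amount forces every fixed $(r+1)$-partite graph.

Both questions make sense in the \emph{Boolean lattice}
$\B_n=(2^{[n]},\subseteq)$. Write $\Sigma(n,m)$ for the total size of its $m$
middle levels. By the theorems of Sperner~\cite{Spe28} and
Erd\H{o}s~\cite{Erd45}, a family with more than $\Sigma(n,m)$ members contains a
chain of $m+1$ sets. The number of such chains is now well understood.
Kleitman~\cite{Kl68} minimized it for $m=1$. For general $m$, it was minimized up
to size $\Sigma(n,m+1)$ by Dove, Griggs, Kang and Sereni~\cite{DGKS14} and,
independently and in a wider range, by Das, Gan and Sudakov~\cite{DGS15}.
Samotij~\cite{Sam19} then settled all sizes. This paper concerns the second
question.

A family $F\subseteq2^{[n]}$ \emph{contains} a poset $P$ if there is an
order-preserving injection from $P$ to $(F,\subseteq)$. Let $\La(n,P)$ be the
largest size of a family that does not contain $P$, and let $e(P)$ be the largest
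$m$ such that no $m$ consecutive levels of any Boolean lattice contain $P$. The
expected analogue of the Erd\H{o}s--Stone theorem was the conjecture of
Bukh~\cite{Buk09} and of Griggs and Lu~\cite{GrLu09} that
\begin{equation}\label{eq:conj}
\La(n,P)=\bigl(e(P)+o(1)\bigr)\midn .
\end{equation}
Bukh proved this when the Hasse diagram of $P$ is a tree.

Beyond trees, a basic test for~\eqref{eq:conj} is the \emph{generalized diamond}
$\D_k$, which consists of a least element, a greatest element and $k$ pairwise
incomparable elements between them. Let
$[A,Z]=\{S: A\subseteq S\subseteq Z\}$. A family $F$ contains $\D_k$ exactly when
$\abs{F\cap[A,Z]}\ge k+2$ for some $A,Z\in F$. So the diamonds measure how many
sets a large family must place in a single interval. The main result of Griggs,
Li and Lu~\cite{GLL12} is the following.

\begin{theorem}[Griggs, Li and Lu (2012)]\label{thm:GLL}
Let $k\ge2$ and $m=\lceil\log_2(k+2)\rceil$. Then $e(\D_k)=m$, and the following
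hold.
\begin{enumerate}
\item[(i)] If $2^{m-1}-1\le k\le 2^m-\midm-1$, then $\La(n,\D_k)=\Sigma(n,m)$.
\item[(ii)] If $2^m-\midm\le k\le 2^m-2$, then
\[
\Sigma(n,m)\le\La(n,\D_k)\le\left(m+1-\frac{2^m-k-1}{\midm}\right)\midn .
\]
\end{enumerate}
\end{theorem}
\noindent
Case (ii) comprises the values $k=2$; $5,6$; $10,\dots,14$; $22,\dots,30$; and so
on. Of the integers up to $K$, on the order of $K/\sqrt{\log K}$ are of this kind.

The conjecture is now known to be false in general. Ellis, Ivan and
Leader~\cite{EIL24} disproved it for $P=\B_d$ with $d\ge4$, and
Tompkins~\cite{Tom26} recently disproved it for the ordinary diamond $\D_2$. Both
constructions label the ground set by vectors over a finite field. The task has
therefore become to find out for which posets the middle levels are
asymptotically optimal. To our knowledge, $k=2$ is the only value in case (ii)
for which this has been decided.

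Our approach starts from $m+1$ consecutive levels with the central one omitted.
This family has the size of $m$ levels asymptotically, and its largest intervals
have $2^m-\midm$ members. We put some sets back into the central level and pay for
them by deleting fewer sets from the other levels. Tompkins's family has the same
general shape, with a sparse level between two nearly full ones. The difference
lies in the choice of the sets. Ours are taken from small Hamming spheres about
random centres, and we delete sets that lie just inside these spheres. Hamming
balls of small radius grow very quickly, so the deleted sets are few in total.
Nevertheless, in any single interval they nearly make up for the added ones. This
gives our main result.

\begin{theorem}\label{thm:main}
For every integer $m\ge2$ there are a positive integer
$\nu(m)\le\exp\bigl(6000(\ln m)^2\bigr)$ and a real number $c_m>0$ with the
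following property. For all sufficiently large $n$, some family
$F\subseteq2^{[n]}$ satisfies
\[
\abs{F}\ge(m+c_m)\midn
\]
and
\[
\abs{F\cap[A,Z]}\le 2^m-\midm+\nu(m)\qquad\text{for all }A,Z\in F.
\]
For $m=2,3,4,5,6,7$ one may take $\nu(m)=1,1,2,2,3,3$, respectively.
\end{theorem}
\noindent
By Theorem~\ref{thm:GLL}(i), the term $\nu(m)$ cannot be replaced by $0$. The
bound is thus exact for $m\in\{2,3\}$, and in general it is exact up to a
quasi-polynomial in $m$, whereas the gap left by Theorem~\ref{thm:GLL} is
exponential in $m$. Combining Theorem~\ref{thm:main} with the upper bound in
Theorem~\ref{thm:GLL}(ii), we obtain the following.

\begin{corollary}\label{cor:diamonds}
If $m\ge2$ and $2^m-\midm+\nu(m)-1\le k\le2^m-2$, then
\[
e(\D_k)=m<\liminf_{n\to\infty}\frac{\La(n,\D_k)}{\midn}
\le\limsup_{n\to\infty}\frac{\La(n,\D_k)}{\midn}<m+1 .
\]
\end{corollary}
\noindent
At most $\nu(m)-1$ values remain for each $m$. Hence, for all but
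$\exp(O((\log\log K)^2))$ of the integers $k\le K$, the diamond $\D_k$
satisfies~\eqref{eq:conj} \emph{if and only if} $k$ falls under case (i) of
Theorem~\ref{thm:GLL}. For instance, case (ii) contains seventy values $k\le185$,
and~\eqref{eq:conj} fails for all of them except possibly $10$, $22$, $44$, $45$,
$93$ and $94$.

Theorem~\ref{thm:main} also gives a necessary condition for~\eqref{eq:conj} that
applies to arbitrary posets, since a copy of $P$ in $F$ maps each interval of $P$
into an interval whose endpoints are in $F$.

\begin{corollary}\label{cor:general}
If a finite poset $P$ with $e(P)=m\ge2$ satisfies~\eqref{eq:conj}, then every
interval of $P$ has at most $2^m-\midm+\nu(m)$ elements.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}
Fix $m\ge2$, and set $d=\lceil m/2\rceil$ and $d'=\lfloor m/2\rfloor$. A binomial
coefficient whose lower index is out of range is zero. Call a pair $(a,b)$ of
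non-negative integers \emph{admissible} if $2a<d'$ and $2b\le d$. For such a pair,
let $p=d+a-b$ and $q=d'-a+b$, so that $p+q=m$, and define
\begin{equation}\label{eq:nu}
\nu(m;a,b)=\binom pa\binom qb-\binom{m}{a+b-1}-\sum_{i<a}\binom pi\binom{q}{a+b-i}.
\end{equation}
Let $\nu(m)$ be the maximum of $\nu(m;a,b)$ over all admissible pairs.

We always have $\nu(m;0,0)=1$, and $(0,0)$ is the only admissible pair when $m=2$.
For $3\le m\le7$, the other admissible pairs give the following values, from which
the last assertion of the theorem follows.
\[
\begin{array}{c|ccccc}
(a,b)&(0,1)&(0,2)&(1,0)&(1,1)&(1,2)\\\hline
m=3&1\\
m=4&2\\
m=5&2\\
m=6&3&&1&0\\
m=7&3&3&2&2&-7
\end{array}
\]
We construct the family first and bound $\nu(m)$ afterwards, in
Lemma~\ref{lem:nu}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Profiles.}
Set $t=4(2m+1)^2$, $\rho=t^{m+2}$ and $\sigma=t^{m+1}$. Let
\[
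\alpha=\frac{\sigma-1}{2(\rho\sigma-1)}
\quad\text{and}\quad
\beta=\frac{\rho-1}{2(\rho\sigma-1)} .
\]
These numbers lie in $(0,1/2)$ and satisfy $1/2-\beta=\rho\alpha$ and
$1/2-\alpha=\sigma\beta$. For large $n$, put $N=\lfloor n/2\rfloor$,
$x=\lfloor\alpha n\rfloor$, $y=\lfloor\beta n\rfloor$ and $\ell=N+x-y$. All
asymptotic statements in this proof refer to $n\to\infty$ with $m$ fixed.

Given an $\ell$-subset $L$ of $[n]$, the \emph{profile} of a set $S\subseteq[n]$
with respect to $L$ is the pair
\[
(u,v)=\bigl(\abs{L\setminus S}-x,\ \abs{S\setminus L}-y\bigr).
\]
A set with profile $(u,v)$ has size $N+v-u$, and the number of such sets is
\[
w(u,v)=\binom{\ell}{x+u}\binom{n-\ell}{y+v}.
\]
Write $w=w(0,0)$. Since $(\ell-x)/x\to\rho$ and $(n-\ell-y)/y\to\sigma$, for all
fixed integers $u$ and $v$ we have
\begin{equation}\label{eq:ratio}
\frac{w(u,v)}{w}\longrightarrow\rho^u\sigma^v=t^{(m+1)(u+v)+u}.
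\end{equation}
In particular $w=o\bigl(\binom nN\bigr)$, because $w(u,u)\le\binom nN$ and
$w(u,u)/w\to(\rho\sigma)^u$ for every fixed $u$.

We say that $S$ is \emph{near} $L$ if its profile satisfies $\abs u\le m$ and
$\abs v\le m$. A profile in this range is \emph{light} if
\[
u+v<0,\qquad\text{or}\qquad u+v=0\text{ and }u<0 .
\]
For a light profile, the exponent of $t$ in~\eqref{eq:ratio} is at most $-1$.
There are at most $(2m+1)^2=t/4$ light profiles, so
\begin{equation}\label{eq:light}
\sum_{(u,v)\text{ light}}w(u,v)\le\left(\frac14+o(1)\right)w .
\end{equation}
The $N$-sets near $L$ are those with profile $(u,u)$ for some $\abs u\le m$. For
large $n$, there are at most $\Gamma w$ of them, where
$\Gamma=2(2m+1)(\rho\sigma)^m$.

\medskip\noindent
\emph{The family.}
Let
\[
r=\left\lfloor\frac{1}{4\Gamma w}\binom nN\right\rfloor,
\qquad\text{so that}\qquad
rw=\left(\frac1{4\Gamma}+o(1)\right)\binom nN .
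\]
Choose $\ell$-subsets $L_1,\dots,L_r$ of $[n]$, the \emph{centres}, independently
and uniformly at random. A set is \emph{deleted} if it has a light profile with
respect to some centre. An $N$-set is \emph{added} if, for some index $i$, it has
profile $(0,0)$ with respect to $L_i$ and is not near $L_j$ for any $j\ne i$. Let
\[
F_0=\{S\subseteq[n]: N-d\le\abs S\le N+d'\text{ and }\abs S\ne N\}.
\]
The family $F$ consists of the members of $F_0$ that are not deleted, together
with the added sets.

\medskip\noindent
\emph{The size of the family.}
Fix an $N$-set $M$. By symmetry, it has profile $(0,0)$ with respect to $L_i$ with
probability $w/\binom nN$, and it is near $L_j$ with probability at most
$\Gamma w/\binom nN$. The index $i$ in the definition of an added set is unique.
Hence, by independence and the union bound, $M$ is added with probability at least
\[
r\cdot\frac{w}{\binom nN}\left(1-\frac{r\,\Gamma w}{\binom nN}\right)
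\ge\frac34\cdot\frac{rw}{\binom nN}.
\]
So at least $3rw/4$ sets are added in expectation. By~\eqref{eq:light}, at most
$(1/4+o(1))rw$ sets are deleted. As $F_0$ consists of $m$ levels within bounded
distance of the middle, some choice of the centres gives
\[
\abs F\ge\abs{F_0}+\left(\frac12-o(1)\right)rw
=\left(m+\frac1{8\Gamma}-o(1)\right)\binom nN .
\]
Fix such a choice, and take $c_m=1/(9\Gamma)$.

\medskip\noindent
\emph{The intervals.}
Let $A,Z\in F$ with $A\subseteq Z$. If $\abs{Z\setminus A}<m$, then $[A,Z]$ has at
most $2^{m-1}\le2^m-\midm$ elements, and there is nothing to prove. Otherwise
$\abs A=N-d$ and $\abs Z=N+d'$, and
\begin{equation}\label{eq:base}
\abs{F_0\cap[A,Z]}=2^m-\midm .
\end{equation}
We may therefore assume that $[A,Z]$ contains an added set $M$. Let $L$ be the
centre with respect to which $M$ has profile $(0,0)$. Every set in $[A,Z]$ differs
from $M$ in at most $m$ elements, and so is near $L$. An added set is near only
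one centre. It follows that every added set in $[A,Z]$ has profile $(0,0)$ with
respect to $L$. From now on, all profiles are taken with respect to $L$.

Split $Z\setminus A$ into $X=(Z\setminus A)\cap L$ and
$Y=(Z\setminus A)\setminus L$, and set
\[
p=\abs X,\qquad q=\abs Y,\qquad a=\abs{X\setminus M},\qquad b=\abs{Y\cap M}.
\]
Since $d=\abs{M\setminus A}=p-a+b$, we have $p=d+a-b$ and $q=d'-a+b$. A set in
$[A,Z]$ that omits exactly $i$ elements of $X$ and contains exactly $j$ elements
of $Y$ has profile $(i-a,j-b)$, and there are $\binom pi\binom qj$ such sets.

In particular, $A$ has profile $(d-b,-b)$ and $Z$ has profile $(-a,d'-a)$. Neither
of these sets is deleted, so neither profile is light. For $A$ this gives
$2b\le d$. For $Z$ it gives $2a<d'$, since $2a=d'$ would imply $a>0$ and make the
profile light. Thus $(a,b)$ is admissible.

The interval contains at most $\binom pa\binom qb$ added sets. On the other hand,
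it contains the following two disjoint classes of deleted sets.
\begin{itemize}
\item The sets with $i+j=a+b-1$. By Vandermonde's identity there are
$\binom m{a+b-1}$ of them. Their profiles satisfy $u+v=-1$, so $u\ne v$.
\item The sets with $i+j=a+b$ and $i<a$. There are
$\sum_{i<a}\binom pi\binom q{a+b-i}$ of them. Their profiles satisfy $u+v=0$ and
$u<0$, so again $u\ne v$.
\end{itemize}
None of these sets has size $N$, so all of them are counted in~\eqref{eq:base}.
We conclude that
\[
\abs{F\cap[A,Z]}\le2^m-\midm+\nu(m;a,b)\le2^m-\midm+\nu(m).
\]
Lemma~\ref{lem:nu} below completes the proof.
\end{proof}

The three terms of~\eqref{eq:nu} play the following roles. The first is a term of
Vandermonde's sum for $\binom m{a+b}$. Unless it lies well to the left of the peak
of that sum, the preceding terms outweigh it. If it does lie well to the left,
then it is exponentially smaller than the whole sum, and $\binom m{a+b-1}$
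outweighs it as soon as $a+b$ is a large multiple of $\log m$.

\begin{lemma}\label{lem:nu}
If $(a,b)$ is admissible and $a+b\ge6000\ln m$, then $\nu(m;a,b)\le0$.
Consequently, $\nu(m)\le\exp\bigl(6000(\ln m)^2\bigr)$.
\end{lemma}

\begin{proof}
Let $s=a+b$ and $T(i)=\binom pi\binom q{s-i}$. Then $\sum_iT(i)=\binom ms$ and
\[
\nu(m;a,b)=T(a)-\binom m{s-1}-\sum_{i<a}T(i).
\]
Since $T(a)\le\binom ms\le m^s$, the second assertion follows from the first.

Suppose that $s\ge6000\ln m$ and $\nu(m;a,b)>0$. Note that $m>s>4000$. For every
integer $g$ with $T(a+g)>0$, we have
\[
R(g):=\frac{T(a+g-1)}{T(a+g)}=\frac{(a+g)(d'-a+g)}{(d-b-g+1)(b-g+1)} .
\]
Put $V=a(d'-a)$ and $W=b(d-b)$. We claim that
\begin{equation}\label{eq:VW}
V\le\frac23W+2m .
\end{equation}
This is clear if $a\le1$, so let $a\ge2$. Then $T(a-1)>0$ and $R(-1)\le R(0)$. If
$R(-1)\ge2/3$, then
\[
T(a-1)+T(a-2)\ge\left(\frac23+\frac49\right)T(a)>T(a),
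\]
contrary to $\nu(m;a,b)>0$. Hence
\[
\frac23>R(-1)=\frac{V-d'+1}{W+2d+4},
\]
which gives $V<\frac23W+m+\frac{d+5}3$ and proves~\eqref{eq:VW}.

By admissibility, $V+W\ge(ad'+bd)/2\ge sd'/2\ge sm/6$. Together
with~\eqref{eq:VW}, this yields
\[
W\ge\left(\frac s{10}-\frac65\right)m\ge\frac{sm}{20}.
\]
In particular, $2m\le W/100$. Let $G=\lfloor s/1000\rfloor$, so that
$G\ge4\ln m$, and let $1\le g\le G$. Then $gm\le W/50$. Moreover
$d-b\ge b\ge W/m\ge g$, so $T(a+g)>0$.

The numerator of $R(g)$ equals $V+gd'+g^2$, which is at most $V+gm$. Its
denominator is at least $(d-b-g)(b-g)\ge W-gm$. Therefore
\[
R(g)\le\frac{\frac23+\frac1{100}+\frac1{50}}{1-\frac1{50}}<\frac34 .
\]
Multiplying over $g=1,\dots,G$, we obtain $T(a+G)\ge(4/3)^GT(a)\ge m\,T(a)$. It
follows that
\[
\binom m{s-1}=\frac s{m-s+1}\binom ms\ge\frac{T(a+G)}m\ge T(a),
\]
and so $\nu(m;a,b)\le0$, a contradiction.
\end{proof}

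\section*{Remarks}
The classification of the diamonds is not complete. We do not know
whether~\eqref{eq:conj} holds for $\D_k$ when $k=2^m-\midm+j$ with
$0\le j\le\nu(m)-2$. The smallest such case is $\D_{10}$.

A sharper estimate of $\nu(m)$ would not remove these cases. For
$b=\lfloor\frac12\log_2m\rfloor$ and large $m$,
\[
\nu(m;0,b)=\binom{d'+b}b-\binom m{b-1}
\ge\left(1-\frac{b\,2^b}m\right)\frac{(m/2)^b}{b!},
\]
so $\nu(m)=\exp(\Theta(\log^2m))$. It would be interesting to know whether the
middle levels are in fact asymptotically optimal for small $j$. The bound in
Theorem~\ref{thm:GLL}(ii) does not show this for any $j\ge0$.

Finally, we have not determined the asymptotic value of $\La(n,\D_k)$ for any $k$
in case (ii), and our constants $c_m$ are very small. For $\D_2$, our argument is
a new and elementary disproof of~\eqref{eq:conj}, but Tompkins's
coefficient $2.1479\ldots$ is far larger than $2+c_2$.

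\end{document}
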